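# The superfluid–insulator transition for the Gross–Pitaevskii equation in a one-dimensional random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weakly interacting Bose gas on a disordered line is expected to lose its superfluidity below a critical interaction energy. We prove that this transition occurs in Gross–Pitaevskii theory, and we locate it. For a white noise potential, the critical point is the one at which an explicit quartic oscillator has zero ground state energy, and the superfluid fraction vanishes linearly there. For a general class of weak short-range potentials we establish the predicted $3/4$ law for the phase boundary, with a universal constant. For strong Gaussian disorder the exponent is again $3/4$, and not $1$ as had been predicted. The proofs combine a shooting argument for a Riccati diffusion with a coupling between the potential and white noise.

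## 1. Introduction

The Gross–Pitaevskii equation is the standard mean-field description of a weakly interacting Bose gas at zero temperature. In one dimension and in suitable units it reads
$$-\varphi''+V\varphi+\varphi^3=\mu\varphi .\tag{1.1}$$
Here $V$ is a random potential, $\mu$ is the chemical potential, and $\varphi^2$ is the density multiplied by the coupling constant. Close the interval $[0,L]$ into a ring, and let $\varphi_L\ge0$ minimize the energy $\int(\varphi'^2+(V-\mu)\varphi^2+\frac12\varphi^4)$. The *superfluid fraction* measures the energy cost of a small twist of the phase around the ring. It is given by Leggett's formula (see [Le] and [KMSY, Section 3])
$$f_L=\frac{L^2}{\int_0^L\varphi_L^2\,\int_0^L\varphi_L^{-2}} .\tag{1.2}$$

In all the situations considered below, (1.1) has a unique positive solution $\varphi$ on $\mathbb R$, and $f_L$ converges in probability to a constant $f$ (Proposition 2.6). Writing $\langle\cdot\rangle$ for the spatial average, the quantities of interest are
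$$U=\langle\varphi^2\rangle,\qquad f=\frac1{\langle\varphi^2\rangle\langle\varphi^{-2}\rangle},\qquad \sup\{p\ge 0:\langle\varphi^{-2p}\rangle<\infty\}.\tag{1.3}$$
The first one is the *interaction energy* and the last one is the *weak link exponent*. The gas is superfluid if $f>0$ and insulating if $f=0$.

The transition between these two phases has been studied in physics since the work of Giamarchi and Schulz [GS]. For weak interactions, scaling estimates of the critical point are given in [FNP, AAS]. The transition is attributed to rare places where the density is very small, whose strengths should follow a power law [AKPR, PPS]. Such a law, with no logarithmic correction, is a basic hypothesis of the theory in [YPPS].

Fontanesi, Wouters and Savona [FWS1, FWS2] computed the mean-field phase diagram numerically for a Gaussian potential of amplitude $\Delta$ and fixed correlation length. They found the boundary
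$$\Delta\propto U^{3/4}\ \text{ for weak disorder},\qquad \Delta\propto U\ \text{ for strong disorder},\tag{1.4}$$
and supported both laws by dimensional arguments.

On the rigorous side, the closest work is that of Könenberg, Moser, Seiringer and Yngvason [KMSY], which builds on [SYZ]. For Poisson point scatterers, they exhibit asymptotic parameter regimes in which the superfluid fraction tends to $0$ or to $1$. They do not obtain a sharp transition. Seiringer and Warzel [SW] prove the absence of superfluidity in the opposite case of infinitely strong repulsion.

In this article we determine the transition point. For $\mu\in\mathbb R$ and $\beta\ge0$, let $e(\mu,\beta)$ be the lowest eigenvalue in $L^2(\mathbb R)$ of
$$\mathcal H_{\mu,\beta}=-\frac{d^2}{dz^2}+(z^2+\mu)^2-2(1+\beta)z .\tag{1.5}$$
We shall see that the equations
$$e(\mu,\alpha(\mu))=0,\qquad e(\mu_*,1)=0\tag{1.6}$$
define a unique $\alpha(\mu)>0$ and a unique $\mu_*\in\mathbb R$. We write $A\asymp B$ when $A/B$ lies between two positive constants.

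**Theorem 1.1.** *Let $V$ be a standard white noise.*

*(i) For $s\in(0,1]$ we have $\mathbb P(\varphi(0)^2\le s)\asymp s^{\alpha(\mu)}$, locally uniformly in $\mu$.*

*(ii) We have $f>0$ if and only if $\mu>\mu_*$. Moreover $f\asymp\mu-\mu_*$ for $\mu\in(\mu_*,\mu_*+1]$.*

*(iii) In probability as $L\to\infty$, $\min_{[0,L]}\varphi^2=L^{-1/\alpha(\mu)+o(1)}$. If $\mu\le\mu_*$, then $f_L=L^{1-1/\alpha(\mu)+o(1)}$.*

We denote by $U_*\in(0,\infty)$ the interaction energy of the white noise model at $\mu=\mu_*$. The next result shows that $\mu_*$ and $U_*$ govern a large class of weak potentials.

**Assumption 1.2.** We have $V=W'$ with $W=\lambda\,v*S$ and $\lambda>0$. The kernel satisfies $\int(1+|x|)|v(x)|dx<\infty$ and $\int v=1$. The process $S$ is càdlàg with $S(0)=0$, and the paths $(S(n+t)-S(n))_{t\in[0,1]}$, $n\in\mathbb Z$, are i.i.d. Finally $\mathbb ES(1)=0$, $\mathbb ES(1)^2=1$, and $\sup_{[0,1]}|S|$ has a finite exponential moment.

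This covers Gaussian fields ($S$ a Brownian motion), alloy potentials ($S$ a random walk) and Poisson impurities ($S$ a compensated Poisson process). Under Assumption 1.2 we write $\alpha_\lambda(\mu)$ for the weak link exponent. We set $\mu_c(\lambda)=\inf\{\mu\ge0:f>0\}$, and $U_c(\lambda)$ is the value of $U$ at $\mu_c(\lambda)$. Since $\varphi$ increases with $\mu$, the gas at $\mu\ge0$ is superfluid for $U>U_c(\lambda)$ and insulating for $U<U_c(\lambda)$.

**Theorem 1.3.** *Under Assumption 1.2, as $\lambda\to0$ we have $\alpha_\lambda(m\lambda^{4/3})\to\alpha(m)$ for every $m\in\mathbb R$, and*
$$\mu_c(\lambda)\sim\mu_*\lambda^{4/3},\qquad U_c(\lambda)\sim U_*\lambda^{4/3}.$$

**Theorem 1.4.** *In Assumption 1.2, let $S$ be a Brownian motion and let $v\ge0$ be a Schwartz function. Then $\mu_c(\lambda)\le\frac34\lambda^{4/3}$ for all $\lambda>0$. As $\lambda\to\infty$ we have $\alpha_\lambda(m\lambda^{4/3})\to(4m/3)^{3/2}$ for every $m>0$, and*
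$$\mu_c(\lambda)\sim U_c(\lambda)\sim\tfrac34\lambda^{4/3}.$$

Let us comment on these statements.

**(1)** The potential of [FWS1, FWS2] corresponds to a Gaussian kernel $v$, with $\lambda$ proportional to $\Delta$. Theorem 1.3 therefore proves the first law in (1.4), with a constant that depends on the disorder only through $\lambda$.

**(2)** Theorem 1.4 shows that the second law in (1.4) fails for the superfluid fraction in infinite volume. At the true threshold, $V(0)$ exceeds $\mu$ with probability of order $\exp(-c\lambda^{2/3})$. The relevant barriers are thus very rare, which may explain what was seen in finite samples.

**(3)** We prove that $0.35<\mu_*<0.62$. A nonrigorous computation in a truncated Hermite basis gives $\mu_*\approx0.375$; this value is not used. We have no spectral formula for $U_*$.

**(4)** All the results concern Gross–Pitaevskii theory, which is the framework of (1.4). We make no claim about the many-body ground state at fixed coupling.

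The proof has two components. The first is a shooting argument. The value $\varphi(0)$ depends on the whole potential, but it can be small only if two initial value problems, one on each half-line, grow to order one without vanishing. For white noise these problems are independent, and we estimate them with the Riccati diffusion of [FL, Ha] and an exponential martingale, as in Cramér's ruin problem. The tilted generator behind this martingale is known from the theory of generalized Lyapunov exponents; Fyodorov, Le Doussal, Rosso and Texier [FLRT] use it to count the equilibria, including the stable ones, of an elastic line.

The second component is a coupling between a weak potential and white noise. Convergence in law is not enough here, since $f$ is decided by exponentially rare stretches of potential. We use a coupling whose error is small in exponential moments, per unit length.

The plan is the following. Section 2 constructs the infinite-volume ground state. Section 3 studies the oscillator (1.5), and Section 4 proves Theorem 1.1. The coupling is built in Section 5 and applied in Section 6. Section 7 treats strong Gaussian disorder.

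## 2. The Gross–Pitaevskii ground state

This section gathers the pathwise facts about (1.1) and justifies the infinite-volume quantities (1.3).

### 2.1. Preliminaries

Throughout, $V=W'$ with $W$ continuous, and $V\varphi$ means $(W\varphi)'-W\varphi'$. An $H^1_{\rm loc}$ solution of (1.1) is then $C^1$, and $(\varphi,\varphi'-W\varphi)$ solves a classical first order system. If $\varphi>0$, the function $u=\varphi'/\varphi$ satisfies
$$du=(\varphi^2-\mu-u^2)\,dx+dW .\tag{2.1}$$
We also use the linear equation
$$-\psi''+V\psi=\mu\psi .\tag{2.2}$$

**Notation 2.1.** A *cell* is an interval $[n,n+1]$ with $n\in\mathbb Z$. We write $o_n$ for the oscillation of $W$ on this cell, and $M_n=1+|\mu|^{1/2}+o_{n-1}+o_n+o_{n+1}$. The solutions of (2.2) with data $(\psi,\psi')(0)=(1,0)$ and $(0,1)$ are called $\psi_{\rm N}$ and $\psi_{\rm D}$. For a $C^1$ function $\psi$ we set $N_\psi=\psi+(\psi')_+$. The reflection $x\mapsto-x$ turns $W$ into $\check W(x)=-W(-x)$. The sup norm of a path is denoted by $\|\cdot\|$.

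**Lemma 2.2.** *There is a universal constant $C$ such that every positive solution of (1.1) on $[x-1,x+1]$ satisfies*
$$\varphi(x)+|u(x)|\le C\big(1+|\mu|^{1/2}+\operatorname{osc}_{[x-1,x+1]}W\big).$$
*In particular, for a positive solution on $[n-1,n+2]$, the functions $\varphi$, $|u|$ and the oscillation of $\log\varphi$ are at most $CM_n$ on $[n,n+1]$.*

*Proof.* Let $M$ be the quantity in brackets. Replacing $\varphi$ by $M^{-1}\varphi(x+\cdot/M)$, we may assume that $x=0$, $|\mu|\le1$ and $|W|\le1$ on $[-1,1]$. Let $\theta$ be a cutoff supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Testing (1.1) against $\theta^4\varphi$ gives
$$\int\theta^4(\varphi'^2+\varphi^4)\le\frac12\int\theta^4\varphi'^2+C\int\theta^2\varphi^2\le\frac12\int\theta^4(\varphi'^2+\varphi^4)+C .$$
Hence $\varphi\le C$ on $[-\frac12,\frac12]$. On this interval $y=u-W$ satisfies $y'\le C-y^2/2$. If $y(0)$ were very negative, $y$ would explode before $\frac12$. If it were very positive, $y$ would explode backwards before $-\frac12$. Thus $|u(0)|\le C$. ∎

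**Lemma 2.3.** *(i) If two positive solutions of (1.1) satisfy $\varphi_1\le\varphi_2$ and $u_1\le u_2$ at a point, these inequalities persist to the right. The same holds for positive solutions of $-\varphi_i''+V\varphi_i=q_i\varphi_i$ with continuous $q_1\ge q_2$.*

*(ii) If $\varphi$ and $\psi$ are positive solutions of (1.1) and (2.2) on a compact interval, then $\varphi/\psi$ is maximal at an endpoint.*

*(iii) On $[0,T]$, the functions $\psi_{\rm N},\psi_{\rm D}$ depend continuously in $C^1$ on $w=W-W(0)$. Their $C^1$ norms are at most $e^{C(1+\|w\|)}$, with $C=C(T,\mu)$.*

*Proof.* By (2.1), the pair $(\log\varphi,u-W)$ solves a locally Lipschitz cooperative system, so (i) is Kamke's comparison principle. Item (ii) follows from $(\psi^2(\varphi/\psi)')'=\psi\varphi^3>0$. For (iii), the vector $(\psi,\psi'-w\psi)$ solves the linear system with matrix $\begin{pmatrix}w&1\\-\mu-w^2&-w\end{pmatrix}$. After dividing the second coordinate by $1+\|w\|$, this matrix has norm at most $C(1+\|w\|)$, and Gronwall's lemma applies. ∎

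### 2.2. Wells and the infinite-volume limit

**Definition 2.4.** Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$. The cell $[n,n+1]$ is a *well* if
$$Q_n:=\int\chi'^2-\int W(n+x)(\chi^2)'(x)\,dx<\mu-1 .$$
It is a *$K$-well* if in addition $M_n\le K$.

For a positive solution of (1.1), relation (2.1) gives, with $\chi$ translated to the cell,
$$Q_n+\int(\varphi^2-\mu)\chi^2=\int(\chi'-u\chi)^2\ge0 .$$
Hence $\varphi$ exceeds $1$ somewhere on each well. By Lemma 2.2 we then have $c_K\le\varphi\le C_K$ and $|u|\le C_K$ on a $K$-well. The same identity without the term $\varphi^2$ shows that no solution of (2.2) is positive throughout the interior of a well.

**Lemma 2.5.** *Let $\varphi_1,\varphi_2$ be positive solutions on an interval $I$, with chemical potentials $\mu_1\ge\mu_2$. Suppose that $x$ has on each side $k$ cells which are $K$-wells for $\mu_1$ and whose neighbours lie in $I$. Then $\varphi_2(x)\le(1+C/k)\varphi_1(x)$, with $C=C(K,\mu_1,\mu_2)$.*

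*Proof.* Set $q=\varphi_2/\varphi_1$ and $J=\varphi_1^2q'=\varphi_1\varphi_2(u_2-u_1)$. Then
$$J'=\varphi_1\varphi_2(\varphi_2^2-\varphi_1^2+\mu_1-\mu_2).$$
Suppose that $q(x)=1+s$ with $s>0$. Assume $q'(x)\ge0$; otherwise we argue to the left of $x$. To the right of $x$, the function $J$ is then nonnegative and increasing, and $q\ge1+s$. Across each $K$-well $J$ gains at least $cs$, while $J\le C$ on the $k$-th one. Hence $s\le C/k$. ∎

We call a random pair $(W,\mu)$ *admissible* if the increments of $W$ over cells form a stationary ergodic sequence, $\mathbb Eo_0^2<\infty$, and $[0,1]$ is a well with positive probability. In that case $K$-wells have positive density for some $K$. Admissibility is preserved when $\mu$ increases.

**Proposition 2.6.** *Let $(W,\mu)$ be admissible.*

*(i) Almost surely (1.1) has a unique positive solution on $\mathbb R$. It is nondecreasing in $\mu$. We have $\langle\varphi^p\rangle=\mathbb E\int_0^1\varphi^p$ for all real $p$, and $0<U<\infty$.*

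*(ii) For every $\varepsilon>0$ there is a tight family $(R_L)$ such that, with probability tending to one,*
$$(1-\varepsilon)\int_0^L\varphi^{\pm2}-R_L\le\int_0^L\varphi_L^{\pm2}\le(1+\varepsilon)\int_0^L\varphi^{\pm2}+R_L .$$
*In particular $f_L\to f$ in probability.*

*(iii) Let $(W^k,\mu_k)$ be admissible, with $\mu_k\to\mu$ and with $o_0$ bounded in $L^4$ uniformly in $k$. Suppose that $W^k-W^k(0)$ converges in law to $W-W(0)$, locally uniformly. Then the interaction energies converge to $U$.*

*Proof.* (i) Minimize the energy over $H_0^1(-R,R)$. Once the interval contains a well, the minimum is negative. A nonnegative minimizer is then positive inside, by uniqueness for the initial value problem. Lemma 2.2 and the lower bound on a well show that $(\log\varphi,u-W)$ is locally bounded and equicontinuous as $R\to\infty$. Any limit point is a positive solution on $\mathbb R$. Uniqueness and monotonicity follow from Lemma 2.5 with $k\to\infty$. By uniqueness $\varphi$ commutes with integer translations, so the ergodic theorem and Lemma 2.2 give the remaining claims.

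(ii) If $[0,L]$ contains a well, then $\varphi_L$ is a positive solution for the periodized potential. Choose $k$ so large that, by Lemma 2.5, $(\varphi_L/\varphi)^{\pm2}\in[1-\varepsilon,1+\varepsilon]$ at every point having $k$ $K$-wells on each side within $[1,L-1]$. The other points form two intervals at the ends of $[0,L]$, whose lengths are tight by stationarity. On them we apply Lemma 2.2 cell by cell, starting from a well. This bounds $|\log\varphi|$ and $|\log\varphi_L|$ by $C\sum(1+o_n)$, the sum being over the cells within distance $2$ of the two intervals. This sum is tight.

(iii) By Skorokhod's representation we may assume almost sure convergence. A well for $(W,\mu)$ is eventually a well for $(W^k,\mu_k)$. The compactness and uniqueness used in (i) then give local uniform convergence of the solutions. Lemma 2.2 supplies uniform integrability. ∎

**Remark 2.7.** For $\ell>0$, the function $\ell\varphi(\ell\,\cdot)$ solves (1.1) with $(W,\mu)$ replaced by $(\ell W(\ell\,\cdot),\ell^2\mu)$. This multiplies $U$ by $\ell^2$ and leaves $f$ and the weak link exponent unchanged. It is thus enough to check admissibility after a rescaling.

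## 3. The quartic oscillator

We now relate (1.5) to the Riccati equation and collect the properties of $\alpha(\mu)$. Set
$$\mathcal L_\beta=\frac12\frac{d^2}{dz^2}-(z^2+\mu)\frac d{dz}+\beta z,\qquad\Theta(z)=\frac{z^3}3+\mu z .$$
A direct computation gives $\mathcal L_\beta(e^\Theta y)=-\frac12e^\Theta\mathcal H_{\mu,\beta}y$.

The operator $\mathcal H_{\mu,\beta}$ has discrete spectrum, and its lowest eigenvalue is simple. This eigenvalue and the positive normalized ground state $y_\beta$ are analytic in $(\mu,\beta)$ [Ka, Chapter VII]. The function $h_\beta=e^\Theta y_\beta$ is positive and satisfies
$$\mathcal L_\beta h_\beta=-\tfrac12e(\mu,\beta)h_\beta .\tag{3.1}$$
We compare it with the weight $\rho_\beta$ defined by $\rho_\beta(z)=(1+z)^\beta$ for $z\ge0$ and $\rho_\beta(z)=e^z$ for $z\le0$.

**Lemma 3.1.** *Locally uniformly in $(\mu,\beta)$, we have $h_\beta+|h_\beta'|\le C\rho_\beta$ on $\mathbb R$, and $h_\beta\ge c_R\rho_\beta$ on $[-R,\infty)$ for every $R$. Moreover $h_\beta'>0$ near $-\infty$.*

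*Proof.* We have $y_\beta''=Py_\beta$ with $P=(z^2+\mu)^2-2(1+\beta)z-e(\mu,\beta)$. We apply the Liouville–Green theorem [Ol, Chapter 6, Theorem 2.1] on a half-line $[R_0,\infty)$ where $P\ge z^4/2$. It states that the decaying solution is a multiple of $P^{-1/4}\exp(-\int_{R_0}^z\sqrt P)(1+\epsilon)$, where
$$|\epsilon|,\ \tfrac12P^{-1/2}|\epsilon'|\le\exp\Big(\tfrac12\int_z^\infty|P^{-1/4}(P^{-1/4})''|\Big)-1=O(z^{-3}).$$
The same holds at $-\infty$. Since $\sqrt P=z^2+\mu-(1+\beta)/z+O(z^{-2})$, we obtain
$$h_\beta\asymp z^\beta,\quad h_\beta'/h_\beta=O(1/z)\qquad(z\to+\infty),$$
$$h_\beta\asymp|z|^{-2-\beta}e^{2\Theta},\quad h_\beta'/h_\beta=2z^2+O(1)\qquad(z\to-\infty).$$
The error terms are locally uniform in the parameters. On compact sets $y_\beta$ is positive and depends continuously on them in $C^1$. The lemma follows. ∎

**Lemma 3.2.** *The function $e(\mu,\cdot)$ has a unique positive zero $\alpha(\mu)$. It is positive before this zero and negative after it. The function $\alpha$ is analytic with $\alpha'>0$, and it takes the value $1$ at a unique point $\mu_*\in(0.35,0.62)$.*

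*Proof.* *Step 1: Existence.* We have $\mathcal H_{\mu,0}=(\partial+\Theta')^*(\partial+\Theta')$ and $e^{-\Theta}\notin L^2$, so $e(\mu,0)>0$. As an infimum of affine functions, $e(\mu,\cdot)$ is concave. A trial function supported in $(0,\infty)$ shows that it tends to $-\infty$. It therefore has a single positive zero, at which $\partial_\beta e<0$. The implicit function theorem gives analyticity.

*Step 2: Monotonicity.* Let $h=h_\alpha$ with $\alpha=\alpha(\mu)$. By (3.1),
$$(e^{-2\Theta}h')'=-2\alpha z\,e^{-2\Theta}h .$$
Thus $e^{-2\Theta}h'$ is positive near $-\infty$, increases on $(-\infty,0]$, and decreases to $0$ on $[0,\infty)$. Hence $h'>0$ everywhere. Since $h'/h=z^2+\mu+y_\alpha'/y_\alpha$, first order perturbation theory gives
$$\partial_\mu e(\mu,\alpha)=2\int(z^2+\mu)y_\alpha^2=2\int\frac{h'}h\,y_\alpha^2>0 .$$
Consequently $\alpha'=-\partial_\mu e/\partial_\beta e>0$.

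*Step 3: Location of $\mu_*$.* Take a trial function whose square is the normal density with mean $2/3$ and variance $1/4$. It yields
$$e(\mu,1)\le1+\tfrac{16}{81}+\tfrac23+\tfrac3{16}+\tfrac{25}{18}\mu+\mu^2-\tfrac83 ,$$
which is negative at $\mu=0.35$. In the other direction, $-\partial^2\ge a'-a^2$ as quadratic forms, for any smooth real function $a$. The choice $a(z)=\omega z-2/\omega$ gives
$$e(\mu,1)\ge\mu\omega^2-\omega^4/4-4/\omega^2+\omega .$$
For $\omega=5/3$ this is positive at $\mu=0.62$. ∎

## 4. The white noise potential

In this section $W$ is a two-sided standard Brownian motion. Cells are then wells independently and with positive probability, so every $\mu$ is admissible. By uniqueness, $\varphi$ is stationary under all translations. We write $\alpha=\alpha(\mu)$ and $h=h_\alpha$, so that $\mathcal L_\alpha h=0$.

### 4.1. Growth of linear solutions before their first zero

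For $s\in[0,1]$ consider $\psi=s\psi_{\rm N}+(1-s)\psi_{\rm D}$. Let $\zeta$ be its first zero in $(0,\infty)$. For $b>1$ let $\tau_b$ be the first time at which $N_\psi=b$. Since $\psi$ cannot stay positive across a well,
$$\mathbb P(\zeta>x)\le Ce^{-cx}.\tag{4.1}$$

**Lemma 4.1.** *We have $\mathbb P(\tau_b<\zeta)\asymp b^{-\alpha}$, uniformly in $s\in(0,1]$ and $b>1$, and locally uniformly in $\mu$. For every $s\in[0,1]$, the variable $\sup_{[0,\zeta)}N_\psi$ has finite moments of all orders $p\in(0,\alpha)$.*

*Proof.* Let $s>0$ and $Z=\psi'/\psi$. Then $dZ=-(\mu+Z^2)dx+dW$, and by Itô's formula $\psi^\alpha h(Z)$ is a local martingale on $[0,\zeta)$. By Lemma 3.1 it is at most $CN_\psi^\alpha$, and it is comparable to $N_\psi^\alpha$ when $\psi'\ge0$. It tends to $0$ at $\zeta$, where $\psi=0$ and $\psi'<0$.

On $\{\tau_b<\zeta\}$ we have $\psi'(\tau_b)\ge0$, because $N_\psi$ is decreasing wherever $\psi'<0$. Optional stopping now gives $b^\alpha\,\mathbb P(\tau_b<\zeta)\asymp1$. The bound $\mathbb P(\sup_{[0,\zeta)}N_\psi>b)\le Cb^{-\alpha}$ extends to $s=0$ by Fatou's lemma, and it implies the claim about moments. ∎

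### 4.2. Construction of barriers

If $W(x)=(\mu+1)x$, then $\psi_{\rm N}=\cosh$ and $\psi_{\rm D}=\sinh$. By Lemma 2.3(iii) there is a universal $\delta_0>0$ such that the two solutions stay within $1/4$ of these functions in $C^1[0,2]$ on the set
$$\Gamma=\Big\{w:\sup_{x\in[0,2]}|w(x)-(\mu+1)x|<\delta_0\Big\}.$$
On $\Gamma$, every solution with $\psi(0)>0$ and $\psi'(0)\ge0$ therefore satisfies
$$\psi>0\ \text{ on }[0,2],\qquad\min(\psi,\psi')>\tfrac12N_\psi(0)\ \text{ on }[1,2].\tag{4.2}$$
The Wiener measure of $\Gamma$ is bounded below, locally uniformly in $\mu$.

**Proposition 4.2.** *For $a\in(0,1]$ we have $\mathbb P(\varphi(0)\le a)\ge ca^{2\alpha}$, locally uniformly in $\mu$.*

*Proof.* Take $\psi=\psi_{\rm N}$. Consider the event that $\tau_b<\zeta$ and that $W(\tau_b+\cdot)-W(\tau_b)\in\Gamma$. By Lemma 4.1 and the strong Markov property, it has probability at least $cb^{-\alpha}$. On this event, with $x_+=\tau_b+1$, we have $\psi>0$ on $[0,x_+]$ and $\psi(x_+)>b/2$. Lemma 2.2 also gives $\varphi(x_+)\le C$, with $C\ge1$.

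The same event for $\check W$ is independent of the first one and produces a point $x_-<0$. If both occur, Lemma 2.3(ii) on $[x_-,x_+]$ gives $\varphi(0)\le2C/b$. It remains to choose $b=2C/a$. ∎

We also need barriers made of pieces of fixed length. For an integer $T$, the *right blocks* of $W$ are the paths $W(jT+\cdot)-W(jT)$ on $[0,T]$, for $j\ge0$. The *left blocks* are the right blocks of $\check W$.

**Lemma 4.3.** *Let $p>\alpha$. There exist an integer $T\ge2$, a number $b>1$ and a bounded open set $O$ of paths on $[0,T]$, of Wiener measure larger than $b^{-p}$, with the following deterministic property. If $k\ge2$ and the first $k$ right and left blocks of a continuous function lie in $O$, then every corresponding positive solution of (1.1) on $\mathbb R$ satisfies $\varphi\le Cb^{-k}$ on $[0,1]$. The constant $C$ does not depend on $k$.*

*Proof.* Take $\psi=\psi_{\rm N}$ and $b$ large. By Lemma 4.1 and (4.1), there is an integer $n\le1+\log^2b$ such that
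$$\mathbb P\big(\tau_{2b}<\zeta,\ \tau_{2b}\in[n-1,n)\big)\ge cb^{-\alpha}/\log^2b .$$
Set $T=n+1$ and use (4.2) after time $\tau_{2b}$. The open set
$$\{\psi>0\text{ on }[0,T],\ \psi(T)>b,\ \psi'(T)>0\}$$
thus has measure at least $cb^{-\alpha}/\log^2b$, which exceeds $b^{-p}$ for large $b$. Let $O$ be its intersection with a sufficiently large open ball.

By Lemma 2.3(i), a positive solution of (2.2) which enters a block of $O$ with nonnegative slope stays positive on it. It leaves the block with positive slope, multiplied by more than $b$. Under the hypothesis of the lemma, $\psi$ is therefore positive between the points $\pm(k-1)T$ and larger than $b^{k-1}$ at both of them. Since $O$ is bounded, $\varphi\le C$ at these two points and $\psi\le C$ on $[0,1]$. We conclude by Lemma 2.3(ii). ∎

### 4.3. A shooting argument

The upper bound requires the nonlinear initial value problem. Let $\Phi$ solve (1.1) with $\Phi(0)=a>0$ and $\Phi'(0)=az$. Let $[0,\sigma)$ be the maximal interval on which $\Phi$ is positive and finite. For a small constant $r\le1$, set
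$$\pi(a,z)=\mathbb P\big(N_\Phi(x)\ge r\text{ for some }x<\sigma\big).$$

Suppose that this event fails. Then $\Phi<1$ on $[0,\sigma)$, so $\sigma<\infty$ because of the wells. Being bounded, $\Phi$ solves a linear system with bounded coefficients and cannot explode. Hence in that case
$$\sigma<\infty,\qquad\Phi(\sigma)=0,\qquad\Phi'(\sigma)<0 .\tag{4.3}$$

**Lemma 4.4.** *One can choose $r$ and $C$, locally uniformly in $\mu$, such that $\pi(a,z)\le Ca^\alpha\rho_\alpha(z)$ for all $a<r$ and $z\in\mathbb R$.*

*Proof.* *Step 1: A corrector.* Set $\beta=\alpha+2$. By (3.1) and Lemma 3.2 we have $\mathcal L_\beta h_\beta=\Lambda h_\beta$ with $\Lambda>0$. Let $g_0$ be smooth, equal to $e^z$ for $z\le0$ and to $0$ for $z\ge1$. For $R$ large we have $\mathcal L_\beta g_0\le-e^z$ on $(-\infty,-R]$, and $\mathcal L_\beta g_0$ is bounded on $[-R,\infty)$. Put $g=K_1(g_0-K_2h_\beta)$, choosing first $K_2$ and then $K_1$ large. Lemma 3.1 gives
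$$\mathcal L_\beta g+|h'|\le-\rho_\beta,\qquad|g|+|g'|\le C\rho_\beta .\tag{4.4}$$

*Step 2: A supermartingale.* Let $Z=\Phi'/\Phi$ and $G=\Phi^\alpha h(Z)+\Phi^\beta g(Z)$. By (2.1), Itô's formula and (4.4), the drift of $G$ is
$$\Phi^\beta(h'+\mathcal L_\beta g)(Z)+\Phi^{\beta+2}g'(Z)\le\Phi^\beta\rho_\beta(Z)(-1+C\Phi^2).$$
For small $r$ this is negative as long as $N_\Phi\le r$. In the same region we have $|\Phi^\beta g(Z)|\le Cr^2\Phi^\alpha\rho_\alpha(Z)$. After decreasing $r$ if necessary, we thus have there
$$|G|\le C\Phi^\alpha\rho_\alpha(Z)\le CN_\Phi^\alpha,\qquad G\ge cN_\Phi^\alpha\ \text{ whenever }Z\ge0 .$$

*Step 3: Conclusion.* If $N_\Phi(0)\ge r$, then $z>0$ and $a^\alpha\rho_\alpha(z)\ge r^\alpha$, so there is nothing to prove. Otherwise we stop $G$ when $N_\Phi$ reaches $r$. At that time $Z\ge0$, so $G\ge cr^\alpha$. If the level $r$ is never reached, then $G\to0$ at $\sigma$ by (4.3). Optional stopping gives $cr^\alpha\pi(a,z)\le G(0)\le Ca^\alpha\rho_\alpha(z)$. ∎

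**Proposition 4.5.** *For $a\in(0,1]$ we have $\mathbb P(\varphi(0)\le a)\le Ca^{2\alpha}$, locally uniformly in $\mu$.*

*Proof.* We may assume $a<r$. Suppose that $\varphi(0)\le a$ and $u(0)\in[k,k+1)$ for some $k\in\mathbb Z$. By Lemma 2.3(i), the solution $\Phi$ with parameters $(a,k+1)$ stays above $\varphi$ on $[0,\sigma)$. This excludes (4.3), so the event defining $\pi(a,k+1)$ occurs. Likewise, the event defining $\pi(a,-k)$ occurs for $\check W$. For each fixed $k$ these two events are independent. Therefore
$$\mathbb P(\varphi(0)\le a)\le\sum_{k\in\mathbb Z}\pi(a,k+1)\,\pi(a,-k)\le Ca^{2\alpha}\sum_{k\in\mathbb Z}\rho_\alpha(k+1)\rho_\alpha(-k),$$
and the last series converges. ∎

### 4.4. Completing the proof of Theorem 1.1

Item (i) is the conjunction of Propositions 4.2 and 4.5.

For item (ii), write $\langle\varphi^{-2}\rangle=\int_0^\infty\mathbb P(\varphi(0)^2\le1/t)\,dt$. By (i), this is finite exactly when $\alpha>1$, that is when $\mu>\mu_*$. For $\mu\in(\mu_*,\mu_*+1]$ it is comparable to $1/(\alpha-1)$. On this range $\alpha-1\asymp\mu-\mu_*$ by Lemma 3.2, and $U\asymp1$ by monotonicity. This proves (ii).

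For item (iii), let $Y_n$ be the maximum of $\varphi^{-2}$ on $[n,n+1]$, and let $p\in(0,\alpha)$. Lemma 2.2, item (i) and Hölder's inequality give $\mathbb EY_0^p<\infty$. Hence $\sum_{0\le n<L}Y_n^p=O(L)$ in probability, and $\max_{0\le n<L}Y_n=O(L^{1/p})$. If $\alpha\le1$, then $p<1$ and we also get $\sum_{0\le n<L}Y_n=O(L^{1/p})$.

Conversely, let $p>\alpha$ and $\varepsilon\in(0,1)$. Take $T,b,O$ from Lemma 4.3, and set $k=\lfloor(1-\varepsilon)\log L/(2p\log b)\rfloor$. The interval $[0,L]$ contains $\lfloor L/(2kT)\rfloor$ disjoint windows of length $2kT$. Seen from its centre, each window has all its blocks in $O$ with probability at least $b^{-2pk}\ge L^{\varepsilon-1}$, independently of the others. With probability tending to one, there is thus a cell in $[0,L]$ on which $\varphi^{-2}\ge cL^{(1-\varepsilon)/p}$.

These two bounds and Proposition 2.6(ii) prove (iii). ∎

## 5. Coupling a weak potential with white noise

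We now work under Assumption 1.2 with $\lambda$ small. We apply Remark 2.7 with the integer $\ell=\lfloor\lambda^{-2/3}\rfloor$. The rescaled environment is
$$\hat W(x)=\int v(y)\hat S(x-y/\ell)\,dy,\qquad\hat S(x)=\lambda\ell\,S(\ell x).$$
The increments of $\hat S$ over cells are i.i.d., and $\lambda\ell\sim\ell^{-1/2}$.

**Proposition 5.1.** *For each small $\lambda$, one can construct $\hat W$ together with a standard Brownian motion $B$ and random variables $\xi_n\ge0$ such that the following holds.*

*(i) The pairs formed by $\xi_n$ and the increments of $B$ on $[n,n+1]$ are i.i.d. For every $K$ we have $\mathbb Ee^{K\xi_0}\to1$ as $\lambda\to0$.*

*(ii) There are deterministic $a_j\ge0$ and a constant $A$ independent of $\lambda$ with*
$$D_n:=\operatorname{osc}_{[n,n+1]}(\hat W-B)\le\sum_{j\in\mathbb Z}a_j\xi_{n-j},\qquad\sum_j(1+|j|)a_j\le A .$$

*(iii) For every $K>0$ and every finite set $I\subset\mathbb Z$,*
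$$\mathbb E\exp\Big(K\sum_{n\in I}D_n\Big)\le\big(\mathbb Ee^{KA\xi_0}\big)^{|I|}.\tag{5.1}$$

*Proof.* *Step 1: Construction.* By Donsker's theorem and Skorokhod's representation, $\hat S|_{[0,1]}$ can be coupled with a Brownian motion so that their uniform distance tends to $0$ in probability. The motion of $S$ between integers is negligible, thanks to its exponential moment. We concatenate independent copies of this pair to obtain $(\hat S,B)$.

For every $K$, the quantity $\mathbb E\exp(K\sup_{[0,1]}|\hat S|)$ stays bounded as $\lambda\to0$. For the random walk $(S(n))$ this follows from Doob's inequality. For the oscillations $y_n$ of $S$ over cells, Jensen's inequality gives
$$\mathbb E\exp\big(K\ell^{-1/2}\max_{0\le n<\ell}y_n\big)\le(\ell\,\mathbb Ee^{cy_0})^{K/(c\sqrt\ell)}\to1 .$$

On the cell $[n,n+1]$, let $d_n$ be the oscillation of $\hat S-B$. Let $m_n$ be the modulus of continuity of $B$ at scale $\ell^{-1/2}$, and let $s_n$ be the sum of the oscillations of $\hat S$ and $B$. Set
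$$\xi_n=d_n+m_n+\varepsilon_\ell s_n,\qquad\varepsilon_\ell=\int_{|y|>\sqrt\ell}(1+|y|)|v(y)|\,dy .$$
Then $\xi_0\to0$ in probability, with bounded exponential moments of each order. This proves (i).

*Step 2: The error bound.* Since $\int v=1$,
$$D_n\le\int|v(y)|\operatorname{osc}_{x\in[n,n+1]}\big(\hat S(x-y/\ell)-B(x)\big)dy .$$
For $|y|\le\sqrt\ell$ the oscillation is at most $\sum_{|j|\le1}(d_{n+j}+2m_{n+j})$. For the other values of $y$ it is at most $s_{n-j-1}+s_{n-j}+s_n$, with $j=\lfloor y/\ell\rfloor$. If $\varepsilon_\ell=0$ these values do not contribute. Otherwise we use $s_n\le\xi_n/\varepsilon_\ell$, and (ii) follows from the definition of $\varepsilon_\ell$.

*Step 3: Exponential moments.* The numbers $\theta_k=A^{-1}\sum_{n\in I}a_{n-k}$ lie in $[0,1]$, and their sum is at most $|I|$. By (ii), independence and Jensen's inequality, the left side of (5.1) is at most $\prod_k(\mathbb Ee^{KA\xi_0})^{\theta_k}$. ∎

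In particular $\hat W-\hat W(0)$ converges in law to $B$. The increments of $\hat W$ form a factor of an i.i.d. sequence, and being a well is an open condition. Hence, for any fixed $\mu$, the pair $(\hat W,\mu)$ is admissible when $\lambda$ is small.

## 6. Universality at weak disorder

In this section $\mu$ is fixed and $\varphi$ is the ground state for $(\hat W,\mu)$. We prove separately that its negative moments are finite below $\alpha(\mu)$ and infinite above it. In both cases we first fix a block length using the Brownian estimates of Section 4, and then let $\lambda\to0$.

### 6.1. Finite moments

**Proposition 6.1.** *If $0<p<\alpha(\mu)$, then $\langle\varphi^{-2p}\rangle<\infty$ for all small $\lambda$.*

*Proof.* Choose $\eta\in(0,1)$ and $p<p_1<p_2<\alpha(\mu-\eta)$. In this proof, linear solutions are taken at chemical potential $\mu-\eta$.

*Step 1: Growth across one block.* For a path $w$ on $[0,T]$ set
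$$X(w)=\sum_{\psi\in\{\psi_{\rm N},\psi_{\rm D}\}}N_\psi(T)\,\mathbf 1\{\psi\ge0\text{ on }[0,T]\}.$$
We claim that, if $w$ is the first right block of $\hat W$,
$$\varphi^2\le\eta\text{ on }[0,T]\quad\Longrightarrow\quad N_\varphi(T)\le X(w)N_\varphi(0).\tag{6.1}$$
Indeed, let $\psi=s\psi_{\rm N}+(1-s)\psi_{\rm D}$ with $s=\varphi(0)/N_\varphi(0)$. By Lemma 2.3(i), $\psi$ is positive on $[0,T]$ and $N_\varphi(T)\le N_\psi(T)N_\varphi(0)$. The Wronskian $\psi\psi_{\rm D}'-\psi'\psi_{\rm D}$ equals $s>0$. Hence $\psi_{\rm D}>0$ and $\psi'/\psi\le\psi_{\rm D}'/\psi_{\rm D}$ on $(0,T]$.

If $\psi_{\rm N}\ge0$ on $[0,T]$, then $N_\psi(T)\le X(w)$ by convexity. Otherwise $\psi_{\rm N}(T)<0$, because $\psi_{\rm N}/\psi_{\rm D}$ is decreasing. Then $\psi(T)\le\psi_{\rm D}(T)$, and so $N_\psi(T)\le N_{\psi_{\rm D}}(T)$. This proves (6.1).

*Step 2: Choice of $T$ and regularization.* Each term of $X$ is bounded by $\mathbf 1\{\zeta>T\}\sup_{[0,\zeta)}N_\psi$. By Lemma 4.1, (4.1) and dominated convergence, we can fix an integer $T$ such that $\mathbb EX(B)^{p_2}<1$.

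By Lemma 2.3(iii), $X$ is upper semicontinuous and $X(w)\le e^{C(1+\|w\|)}$. For $K>C$, the function
$$\bar X(w)=\sup_{w'}X(w')e^{-K\|w-w'\|}$$
obeys the same bound, and it decreases to $X(w)$ as $K\to\infty$. We fix $K$ such that $\mathbb E\bar X(B)^{p_2}<1$.

*Step 3: Products over blocks.* Let $\Pi_{ij}$ be the product of the values of $X$ on the first $i$ left blocks and the first $j$ right blocks of $\hat W$. Let $\bar\Pi_{ij}$ be the corresponding product of the values of $\bar X$ on the blocks of $B$, which are independent. By the definition of $\bar X$,
$$\Pi_{ij}\le\bar\Pi_{ij}\exp\Big(K\sum_{n=-iT}^{jT-1}D_n\Big).$$
Define $q$ by $1/q=1/p_1-1/p_2$. Hölder's inequality and (5.1) give
$$(\mathbb E\Pi_{ij}^{p_1})^{1/p_1}\le\gamma^{i+j},\qquad\gamma=\big(\mathbb E\bar X(B)^{p_2}\big)^{1/p_2}\big(\mathbb Ee^{qKA\xi_0}\big)^{T/q}.\tag{6.2}$$
By Proposition 5.1(i), we have $\gamma<1$ for small $\lambda$.

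*Step 4: Conclusion.* Let $j\ge0$ be the index of the first right block on which $\varphi^2$ exceeds $\eta$, and define $i$ similarly on the left. Both are finite because of the wells. Set $H_j=\exp(C\sum M_n)$, the sum being over the cells of the $j$-th right block, and define $\check H_i$ likewise. We iterate (6.1) on both sides, and use Lemma 2.2 on the two last blocks and on $[0,1]$. This yields
$$\sup_{[0,1]}\varphi^{-2}\le\eta^{-1}H_0^4\,H_j\check H_i\,\Pi_{ij}.$$
By (5.1), for small $\lambda$ the variables $H_j$ and $\check H_i$ with deterministic indices have uniformly bounded moments of any prescribed order. We sum over the possible values of $(i,j)$, and use Hölder's inequality and (6.2) to get
$$\mathbb E\sup_{[0,1]}\varphi^{-2p}\le C\sum_{i,j\ge0}\gamma^{p(i+j)}<\infty .\qquad∎$$

### 6.2. Infinite moments

**Proposition 6.2.** *If $p>\alpha(\mu)$, then $\langle\varphi^{-2p}\rangle=\infty$ for all small $\lambda$.*

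*Proof.* Take $p'\in(\alpha(\mu),p)$, and let $T,b,O$ be given by Lemma 4.3 for $p'$. Since $O$ is open, there is $\delta>0$ such that $O_\delta=\{w:\operatorname{dist}(w,O^c)>\delta\}$ still has Wiener measure larger than $b^{-p'}$.

Call a block *good* if the corresponding block of $B$ lies in $O_\delta$ and if $\xi_n\le\delta/(2AT)$ on each of its cells. Blocks are good independently. For small $\lambda$, each one is good with probability larger than $b^{-p'}$.

Fix $k\ge2$ and let $I=\{-kT,\dots,kT-1\}$. The influence of the cells outside $I$ is measured by
$$\mathcal R=\sum_{n\in I}\ \sum_{j:\,n-j\notin I}a_j\xi_{n-j}.$$
Each $j$ occurs for at most $|j|$ values of $n$, so $\mathbb E\mathcal R\le A\,\mathbb E\xi_0$. Hence $\mathbb P(\mathcal R\le\delta/2)\ge\frac12$ for small $\lambda$, uniformly in $k$. Moreover $\mathcal R$ is independent of the $2k$ blocks that make up $I$.

With probability at least $\frac12b^{-2p'k}$, these blocks are all good and $\mathcal R\le\delta/2$. The sum of the $D_n$ over each block is then at most $\delta$, so the $2k$ blocks of $\hat W$ lie in $O$. Lemma 4.3 gives
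$$\mathbb E\int_0^1\varphi^{-2p}\ge c\,b^{2k(p-p')},$$
and we let $k\to\infty$. ∎

### 6.3. Completing the proof of Theorem 1.3

By Propositions 6.1 and 6.2, the weak link exponent of $(\hat W,\mu)$ converges to $\alpha(\mu)$ for every fixed $\mu$. The original chemical potential $m\lambda^{4/3}$ corresponds to $\mu=m\ell^2\lambda^{4/3}$, which tends to $m$. Since the exponent is monotone in $\mu$ and $\alpha$ is continuous, we get $\alpha_\lambda(m\lambda^{4/3})\to\alpha(m)$.

For small $\lambda$ we thus have $f>0$ if $m>\mu_*$, and $f=0$ if $m<\mu_*$. As $\mu_*>0$, this means that $\ell^2\mu_c(\lambda)\to\mu_*$. Proposition 2.6(iii), applied to $(\hat W,\ell^2\mu_c(\lambda))$, then gives $\ell^2U_c(\lambda)\to U_*$. ∎

## 7. Gaussian potentials at strong disorder

We finally work under the hypotheses of Theorem 1.4. The potential $V$ is now a smooth, stationary, mixing Gaussian field. The variable $Q_0$ is a nondegenerate Gaussian, so every $\mu$ is admissible. We first bound the weak link exponent from below, and then show that long flat barriers of height $4\mu/3$ make this bound sharp.

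### 7.1. A lower bound for every disorder strength

**Lemma 7.1.** *For all $\lambda,\mu>0$ we have $\alpha_\lambda(\mu)\ge(4\mu/3)^{3/2}/\lambda^2$.*

*Proof.* Let $0<p<(4\mu/3)^{3/2}/\lambda^2$. Choose $\eta\in(0,\min(1,\mu))$ and $p_1$ such that $p<p_1<8\kappa^3/\lambda^2$, where $\kappa>0$ is given by $3\kappa^2=\mu-\eta$.

Let $[j,j+1]$ and $[-i-1,-i]$ be the first cells on each side of $0$ on which $\varphi^2$ exceeds $\eta$. We use $|u|\le(u^2+\kappa^2)/(2\kappa)$ and integrate (2.1) over $[-i,j]$. This gives
$$\log\frac{\varphi(-i)\varphi(j)}{\varphi(0)^2}\le\int_{-i}^j|u|\le\frac{W(j)-W(-i)+u(-i)-u(j)}{2\kappa}-\kappa(i+j).$$
By Lemma 2.2 we deduce
$$\sup_{[0,1]}\varphi^{-2}\le\eta^{-1}e^{C(M_0+M_j+M_{-i-1})}\Pi_{ij},\qquad\Pi_{ij}=\exp\Big(\frac{W(j)-W(-i)}{2\kappa}-\kappa(i+j)\Big).$$
Since $\int|v|=1$, Young's inequality shows that, for deterministic $i$ and $j$, the variable $W(j)-W(-i)$ has variance at most $\lambda^2(i+j)$. Therefore
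$$(\mathbb E\Pi_{ij}^{p_1})^{1/p_1}\le\exp\Big((i+j)\Big(\frac{p_1\lambda^2}{8\kappa^2}-\kappa\Big)\Big),$$
which decays exponentially in $i+j$. The variables $M_n$ have all exponential moments. Summing over $(i,j)$ and using Hölder's inequality, we obtain $\langle\varphi^{-2p}\rangle<\infty$. ∎

### 7.2. Flat barriers

**Lemma 7.2.** *Let $m>0$, $p>(4m/3)^{3/2}$ and $\mu=m\lambda^{4/3}$. Then $\langle\varphi^{-2p}\rangle=\infty$ for all large $\lambda$.*

*Proof.* Choose $\delta\in(0,\frac16)$ with
$$2p\sqrt{\tfrac13-2\delta}>\tfrac{16}9m^{3/2},\tag{7.1}$$
and $r$ with $\int_{-r}^rv\ge1-3\delta/4$. For a large integer $R$, set $g=\frac{4\mu}{3\lambda}\mathbf 1_{[-R-r,R+r]}$ and
$$E=\big\{|V-\lambda\,v*g|\le\delta\mu\text{ on }[-R,R]\big\}.$$
The Cameron–Martin formula, together with the symmetry $S\mapsto-S$, gives
$$\mathbb P(E)\ge e^{-\frac12\int g^2}\,\mathbb P\big(|V|\le\delta\mu\text{ on }[-R,R]\big).$$

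Since $\mu/\lambda\to\infty$, we have $\mathbb P(|V|\le\delta\mu\text{ on }[0,1])\ge\frac12$ for large $\lambda$. Royen's Gaussian correlation inequality [Ro] states that symmetric convex events are positively correlated under a centred Gaussian measure. It applies to $V$ by finite-dimensional approximation, and it bounds the last probability in the display from below by $4^{-R}$. As $\mu^2/\lambda^2=m^{3/2}\sqrt\mu$, we obtain
$$\mathbb P(E)\ge4^{-R}\exp\big(-\tfrac{16}9m^{3/2}\sqrt\mu\,(R+r)\big).$$

On $E$ we have $V-\mu\ge\kappa^2:=(\frac13-2\delta)\mu$, and hence $\varphi''\ge\kappa^2\varphi$, throughout $[-R,R]$. Lemma 2.2 bounds $\varphi(\pm(R-1))$ by a constant independent of $R$. Comparison with $\cosh(\kappa x)$ gives $\varphi\le Ce^{-\kappa R}$ on $[0,1]$. Thus, with $c>0$ independent of $R$,
$$\mathbb E\int_0^1\varphi^{-2p}\ge c\exp\Big(R\big(2p\kappa-\tfrac{16}9m^{3/2}\sqrt\mu-\log4\big)\Big).$$
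By (7.1) the coefficient of $R$ is positive for large $\lambda$, and we let $R\to\infty$. ∎

### 7.3. Completing the proof of Theorem 1.4

Lemma 7.1 gives $f>0$ whenever $\mu>\frac34\lambda^{4/3}$. Together with Lemma 7.2, it shows that $\alpha_\lambda(m\lambda^{4/3})\to(4m/3)^{3/2}$. This limit crosses $1$ at $m=\frac34$, so $\mu_c(\lambda)\sim\frac34\lambda^{4/3}$.

It remains to compare $U_c$ with $\mu_c$. Set $\mu_0=\int\chi'^2+2$, and apply Remark 2.7 with $\ell^2=\mu_0/\mu_c(\lambda)$. The rescaled potential $\ell^2V(\ell\,\cdot)$ is a stationary Gaussian field whose variance is $O(\lambda^2/\mu_c(\lambda)^2)$, which tends to $0$. For $(W,\mu)=(0,\mu_0)$ every cell is a well, and the positive solution is the constant $\sqrt{\mu_0}$. Proposition 2.6(iii) gives $\ell^2U_c(\lambda)\to\mu_0$, that is $U_c(\lambda)\sim\mu_c(\lambda)$. ∎
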